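\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{{\cal B}}
\newcommand{\F}{{\cal F}}
\begin{document}

\title{Exact tail of the avalanche size distribution in mean field plastic yielding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I determine the tail of the avalanche size distribution of the H\'ebraud-Lequeux model under uniform quasistatic loading, in the critical limit of infinite size. The existing theory treats each avalanche as a separate first passage problem and gives an effective exponent $\tau\simeq1.1$--$1.2$. I show that the loads spent on small avalanches accumulate, and that this memory changes the asymptotic law. The fraction of avalanches larger than $s$ decays as $2e^{-\gamma}\,\overline\delta/\sqrt{\pi\ln\ln s}$, where $\overline\delta$ is the mean rescaled load per avalanche and $\gamma$ is Euler's constant. The exponent is thus exactly $\tau=1$. An isolated avalanche exceeds $s$ with the much smaller probability $(\ln s)^{-\pi/4+o(1)}$ at most. The result follows from a mapping to a hierarchical coalescence process, which also gives the full distribution of the load needed to produce a large avalanche.
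\end{abstract}

\maketitle

\section{Introduction}

An amorphous solid that is slowly deformed at zero temperature alternates between elastic loading and sudden cascades of plastic rearrangements. At the yielding transition the sizes of these avalanches are broadly distributed, and the distribution is usually summarized by an exponent, ${\cal N}(S)\sim S^{-\tau}$.\cite{review} In mean field depinning every rearrangement pushes all other sites towards instability, and $\tau=3/2$. In yielding the interaction takes both signs. The simplest model with this feature is that of H\'ebraud and Lequeux (HL),\cite{hl} where each rearrangement gives a Gaussian kick to the stress of every other site.

Jagla\cite{jagla} found that in this model $\tau$ depends on how avalanches are triggered. Destabilizing a random site gives $3/2$. Under uniform loading an avalanche is instead a random walk in front of a wall that recedes as the square root of time, a problem with a continuously varying exponent.\cite{breiman} Averaging this exponent over the triggering load, he obtained a slowly drifting value between $1.1$ and $1.2$, close to that of his simulations. The same mapping underlies the later theory of Parley and Sollich\cite{parley} for avalanches in ductile and brittle yielding, and it serves as the mean field reference for the protocol dependence seen in finite dimensions.\cite{jocteur}

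The average over loads assumes that each avalanche finds the same distribution of local stresses. However, a short avalanche does not erase the distortion left by the load that started it. It is known that the density of sites near threshold has a finite size plateau,\cite{ferrero} and in lattice models this plateau depends on the preceding avalanche.\cite{korchinski} To my knowledge, the size distribution of the HL model has not been calculated with this memory included.

I will show that the problem can be solved with the memory kept in full, and that the memory controls the tail. The avalanches organize into blocks that merge on successively larger scales, like the domains of the paste-all model of coarsening.\cite{dgy,se,fmrt} As a result the cumulative size distribution decays only as $(\ln\ln s)^{-1/2}$, with an amplitude that I calculate. Section II defines the model. The results are stated and proved in Section III, using some estimates that are left to the Appendix. Section IV relates them to published simulations, and Section V gives the conclusions.

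\section{The model}

I start from the HL model as formulated in Ref.~\onlinecite{jagla}. There are $N$ sites, and $x_i$ is the stress that site $i$ can still take before yielding. When all sites are stable, all $x_i$ are lowered by the smallest of them. In a plastic event one unstable site is reinserted at $x=(1+k)u$, where $u>0$ is random with mean 1 and $k$ measures dissipation. The other sites are shifted by $-u/N$ and receive independent Gaussian kicks of variance $\eta_0^2/N$. An unstable site remains so until it is reinserted. The size of an avalanche is its number of plastic events. In the steady state the distribution of $x$ is $P(x)\simeq2x/\eta_0^2$ at small $x$.

An avalanche of fixed size involves only sites with $x\sim N^{-1/2}$. I therefore set $z=\sqrt N x/\eta_0$ and let $N\to\infty$. The common shift and the dissipation drop out, reinserted sites go to infinity, and the remaining ones form a Poisson process of density close to $2z$. This is the critical limit in which the first passage calculation of Ref.~\onlinecite{jagla} is made. I take it as the definition of the model, and return to finite $N$ in Section IV. No further approximation is used. The rules are as follows.

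(a) Initially the sites form a Poisson process on $z>0$, with the stationary density $h(z)$ given below.

(b) If there is no unstable site, all sites are shifted to the left until the first one reaches $z=0$ and becomes unstable. This starts an avalanche. The shift is its \emph{load}.

(c) In one time step, one unstable site is removed and every stable site receives an independent standard Gaussian kick. Those that land at $z\le0$ become unstable. The step is repeated until no unstable site is left, and then (b) applies.

The $j$th avalanche has load $\delta_j$ and size $S_j$. The total load applied up to and including time $n$ is $L_n$. Throughout, $C$ denotes a constant that may change from line to line, and
\begin{equation}
c=\sqrt{8/\pi},\qquad r(s)=\sqrt{2\ln\ln s}.
\end{equation}

Let $W_n$ be a standard Gaussian random walk, $\overline W_n=\max_{0\le v\le n}W_v$, and $T_z$ the first $n\ge1$ with $z+W_n\le0$. The stationary density is $h(z)=2\,\E|W_{T_z}|$. It is nondecreasing, and conditioning on the first kick shows that it is invariant under (c). The mean overshoot of the walk is bounded,\cite{lorden} so
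\begin{equation}
2z\le h(z)\le2z+C. \label{h}
\end{equation}
Put $H(z)=\int_0^zh$. Without loading, the mean number of sites destabilized in $n$ steps is $\E H(\overline W_n)$. It is proportional to $n$ by invariance, and asymptotic to $\E\overline W_n^2\sim n$ by Eq.~(\ref{h}). Hence it equals $n$, which expresses criticality. The Kac-Spitzer formula\cite{feller} $\E\overline W_n=\sum_{v=1}^n(2\pi v)^{-1/2}$ gives
\begin{equation}
c(\sqrt n-1)\le2\,\E\overline W_n\le c\sqrt n. \label{kac}
\end{equation}

I will also need other initial densities $\rho\ge h$, with primitive $H_\rho$. Averages for such a start carry the subscript $\rho$, and no subscript means $\rho=h$. Every operation either thins a Poisson process, displaces its points independently, or reveals its first point. So, given the past, the stable sites are again Poisson. Their density $\rho_n$ is obtained by applying the same shifts and kicks to $\rho$, and $\rho_n\ge h$ because $h$ is nondecreasing and invariant. The total intensity removed up to time $n$ is
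\begin{equation}
\Lambda_n=\E_W\,H_\rho\Big(\max_{0\le v\le n}(L_v+W_v)\Big), \label{Lambda}
\end{equation}
where the average is over $W$ with the loads held fixed. On the scale $\Lambda$, sites become unstable at the points $\Gamma_1<\Gamma_2<\dots$ of a Poisson process of unit rate.

At time $n$, after any loading, at least $n+1$ sites must have become unstable. Define $G_n=\Lambda_n-n$ and the centered random walk $X_n=\Gamma_{n+1}-n$, and let $G_n^-$ be the value of $G_n$ before loading. The dynamics is then
\begin{equation}
G_n=\max(G_n^-,X_n),\qquad\text{with a load at time $n$ if and only if } X_n>G_n^-. \label{dyn}
\end{equation}
Through Eq.~(\ref{Lambda}), the wall $G_n$ depends on all previous loads. For any load history it obeys
\begin{align}
G_n^-&\ge cL_m(\sqrt n-\sqrt m-1) &&(\rho\ge h,\ m<n), \label{low}\\
G_n&\le cL_n\sqrt n+C(1+L_n^2) &&(\rho=h). \label{up}
\end{align}
The second bound follows from Eqs.~(\ref{h}) and (\ref{kac}), since the maximum in Eq.~(\ref{Lambda}) is at most $L_n+\overline W_n$. For the first, this maximum is always at least $\overline W_n$, and is at least $L_m+\overline W_n$ if $W$ peaks at a time $\ge m$. Since $H(L+w)-H(w)\ge2Lw$, we get $G_n^-\ge2L_m(\E\overline W_n-\E\overline W_m)$, and Eq.~(\ref{kac}) applies.

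\section{Results for avalanche statistics}

Let $K(s)$ be the index of the first avalanche larger than $s$, and $Y(s)=\delta_1+\dots+\delta_{K(s)}$ the total load needed to produce it. I will prove three statements.

(i) As $s\to\infty$, for every $p>0$,
\begin{equation}
\E\,e^{-p\,cY(s)/r(s)}\to1-e^{-E_1(p)},\qquad \E\,Y(s)\sim\frac{e^\gamma r(s)}{c}, \label{res1}
\end{equation}
where $E_1(p)=\int_p^\infty e^{-y}dy/y$.

(ii) As $J\to\infty$, the fraction of the first $J$ avalanches that are larger than $s$ converges in probability to a number $\Pi(s)$. Their mean load converges in probability to a number $\overline\delta$, with $0<\overline\delta<\infty$.

(iii) As $s\to\infty$,
\begin{equation}
\Pi(s)=\frac{\overline\delta}{\E\,Y(s)}\Big[1+O\big((\ln s)^{-1/4}\big)\Big]\sim\frac{2e^{-\gamma}\,\overline\delta}{\sqrt{\pi\ln\ln s}}. \label{res2}
\end{equation}
A power law ${\cal N}(S)\sim S^{-\tau}$ with $\tau>1$ would give $\Pi(s)\sim s^{1-\tau}$. Equation (\ref{res2}) is slowly varying, and in this sense $\tau=1$ exactly.

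\subsection{An isolated avalanche}

The scale $r(s)$ comes from the law of the iterated logarithm. I use it in two quantitative forms, proved in the Appendix. First, for $r\ge2$ and $t'\ge t\ge r^6$,
\begin{equation}
\Prob\big(X_n>r\sqrt n\text{ for some }n\in[t,t']\big)\le Cr^2\big[1+\ln(t'/t)\big]e^{-r^2/2}. \label{N1}
\end{equation}
Second, for fixed $0<\epsilon<1$ and large $t$,
\begin{equation}
\Prob\big(cL_t\le(1-\epsilon)r(t)\big)\le\exp\big[-(\ln t)^\epsilon\big]. \label{N2}
\end{equation}
Thus a load of about $r(s)/c$ is needed to sustain the activity for $s$ steps.

The first avalanche is the one described by the mapping of Ref.~\onlinecite{jagla}. It must obtain this load in a single increment, because $S_1>s$ implies $L_s=\delta_1$. Now $\Prob(\delta_1>y)=e^{-H(y)}\le e^{-y^2}$ and $2/c^2=\pi/4$. Equation (\ref{N2}) therefore gives
\begin{equation}
\Prob(S_1>s)\le(\ln s)^{-\pi/4+o(1)}. \label{first}
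\end{equation}
This is smaller than Eq.~(\ref{res2}) by a diverging factor. The tail cannot be obtained by treating avalanches as independent.

\subsection{Memory between avalanches}

The mechanism can be described informally as follows. Loads add up until they sustain a long avalanche. If the accumulated load is $Y$, this avalanche stops at a size $s$ with $r(s)\simeq cY$. By then the density near threshold has relaxed, and the system must accumulate a new load $Y'$ to climb back to the scale $s$. On longer scales the two loads act as a single one, $Y+Y'$. I now make this precise.

Call a density \emph{$\omega$-close} if $h\le\rho\le e^\omega h$. The Appendix proves three estimates for an $\omega$-close initial density with $\omega\le1$.
\begin{itemize}
\item At the end of an avalanche of size $S$, when the total load applied is $L$, the density is $\omega'$-close with
\begin{equation}
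\omega'=\omega+C(1+L)/\sqrt S. \label{relax}
\end{equation}
\item The laws of the history (loads and loading times) up to time $n$, started from $\rho$ and from $h$, have total variation distance
\begin{equation}
d_{\rm TV}\le\omega\sqrt{n+1}. \label{tv}
\end{equation}
\item For every $q\ge1$ and $s\ge3$,
\begin{equation}
\big(\E_\rho[K(s)+Y(s)]^q\big)^{1/q}\le C_q(\ln s)^4. \label{crude}
\end{equation}
\end{itemize}

For large integers $i$, introduce the scales
\begin{equation}
s_i=\lceil e^{i^2}\rceil,\qquad r_i=r(s_i)\simeq2\sqrt{\ln i},\qquad a_i=i^{-3/4},\qquad \omega_i=e^{i/4}/\sqrt{s_i}.
\end{equation}
Let $\F_i$ be the set of $\omega_i$-close densities. A \emph{block} of level $i$, written $\B_i$, is the list of loads and sizes up to the first avalanche larger than $s_i$. That avalanche \emph{closes} the block. Its load is part of $\B_i$, while its size $S_i^*$ is kept separately. Write $K_i=K(s_i)$ and $Y_i=Y(s_i)$.

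I call a quantity \emph{negligible} if it vanishes faster than every power of the level. By Eq.~(\ref{crude}), $K_i+Y_i$ exceeds $e^{i/5}$ with negligible probability. By the same equation and the Cauchy-Schwarz inequality, events of negligible probability contribute negligibly to the mean of $K_i+Y_i$.

The following three properties hold for large $l$, uniformly in $\rho\in\F_{l+1}$.

(A) \emph{Except with negligible probability, the density at the end of $\B_l$ belongs to $\F_l$.} This is Eq.~(\ref{relax}) with $S>s_l$ and $L\le e^{l/5}$.

(B) \emph{The law of $\B_l$ differs negligibly from its law for $\rho=h$.} The block is determined by the history up to time $K_ls_l$. We may therefore use Eq.~(\ref{tv}) with $n=\lceil e^{l/4}s_l\rceil$, which gives $d_{\rm TV}\le Ce^{-5l/8}$.

(C) \emph{For fixed $w$, $\Prob_\rho(S_l^*\le s_{l+w})\le a_l$.} By Eqs.~(\ref{N2}) and (\ref{tv}), $cL_{s_{l-1}}\ge0.95\,r_l$ except with negligible probability. Equation (\ref{low}) then gives $G_n^-\ge0.94\,r_l\sqrt n$ for all $n>s_l$. By Eqs.~(\ref{dyn}) and (\ref{N1}), the probability of a load in the interval $(s_l,2s_{l+w}]$ is at most $l^{1-2(0.94)^2+o(1)}<a_l$. If there is no such load, the avalanche in progress at time $s_l$ closes $\B_l$ and is larger than $s_{l+w}$.

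Now consider a function $f\ge0$ of a block, and put $f_i=\E f(\B_i)$. Suppose that
\begin{equation}
f\le C(K+Y),\qquad f_i\ge1/C,\qquad f(\B)\le f(\B\B')\le f(\B)+f(\B'), \label{adm}
\end{equation}
where $\B\B'$ is a concatenation. I will use the load $Y$, the functions $(1-e^{-pcY})/p$ with $0<p\le1$, and the count
\[
U_s=1+\text{(number of avalanches larger than $s$ before the closing one)}.
\]
They satisfy Eq.~(\ref{adm}) with constants independent of $p$ and $s$. Note that $U_0=K$.

I claim that, uniformly in $\rho\in\F_i$,
\begin{equation}
\E_\rho f(\B_{i+1})=f_i\,[1+O(a_i)],\qquad f_{i-1}=f_i\,[1+O(a_i)]. \label{renew}
\end{equation}
To see this, let $\phi_m$ be the supremum of $\E_\rho f(\B_{i+1})$ over $\rho\in\F_{i-m}$, for $0\le m\le12$. Start in $\F_{i-m}$ and run a block of level $l=i-m-1$. If $S_l^*>s_{i+1}$, this block is already $\B_{i+1}$. Otherwise it is followed by a new block of level $i+1$. Properties (A), (B) and (C) give
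\[
\phi_m\le f_{i-m-1}+Ca_i\,\phi_{m+1}+\text{negligible}.
\]
Equation (\ref{crude}) gives $\phi_{12}\le Ci^8$. Since $a_i^{11}i^8\to0$ and $f_l\le f_i$, iteration yields $\phi_1\le Cf_i$, and hence $\phi_0\le f_{i-1}+Ca_if_i$. In the other direction, $\E_\rho f(\B_{i+1})\ge\E_\rho f(\B_{i-1})$, which by (B) is $f_{i-1}$ up to a negligible term. Taking $\rho=h$ shows that $f_{i-1}\le f_i\le f_{i+1}\le f_{i-1}+Ca_if_i$. This proves both parts of Eq.~(\ref{renew}).

The recursion between levels now follows. Start from $h$, and let $A_i$ be the event $S_i^*\le s_{i+1}$, so that $\Prob(A_i)\le a_i$. Outside $A_i$ we have $\B_{i+1}=\B_i$. On $A_i$ we have $\B_{i+1}=\B_i\B'$, where by (A) the block $\B'$ starts in $\F_i$, up to a negligible event. If $f$ is additive under this concatenation, Eq.~(\ref{renew}) gives
\begin{equation}
f_{i+1}=f_i\,\big[1+\Prob(A_i)+O(a_i^2)\big]. \label{recadd}
\end{equation}
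This applies to $Y$, and to $U_s$ once $s_i\ge s$.

Next put $R_i=cY_i$ and $d_i(p)=\E(1-e^{-pR_i})/p$, with $d_i(0)=\E R_i$. The identity $1-e^{-p(R+R')}=1-e^{-pR}+e^{-pR}(1-e^{-pR'})$ gives in the same way
\begin{equation}
d_{i+1}(p)=d_i(p)\big[1+\E(e^{-pR_i};A_i)+O(a_i^2)\big], \label{reclap}
\end{equation}
uniformly in $0\le p\le1$. The errors are summable, because $\sum_{i\ge j}a_i^2=O(j^{-1/2})$.

\subsection{The load that produces a large avalanche}

A block merges with the next one only when its load is at threshold. Precisely, for every $\epsilon>0$,
\begin{equation}
\sum_i\Prob\big(A_i,\ |R_i/r_i-1|>\epsilon\big)<\infty. \label{loc}
\end{equation}
The case $R_i<(1-\epsilon)r_i$ is covered by Eq.~(\ref{N2}), since $Y_i\ge L_{s_i}$. For $R_i>(1+\epsilon)r_i$ there are two possibilities.

Suppose first that $A_{i-1}$ also occurs. After $\B_{i-1}$, the event $A_i$ requires the next block of level $i-2$ to close with a size at most $s_{i+1}$. By (A) and (C), $\Prob(A_{i-1}\cap A_i)=O(a_i^2)$, which is summable.

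Suppose instead that $A_{i-1}$ does not occur. Then the same avalanche closes $\B_{i-1}$ and $\B_i$. Except with negligible probability, it starts before the time $m=\lceil e^{i/4}s_{i-1}\rceil$, which is much smaller than $s_i$. On $A_i$ it ends at a time $n\in(s_i,2s_{i+1}]$, where by Eq.~(\ref{low})
\[
X_n>R_i(\sqrt n-\sqrt m-1)>(1+\epsilon/2)\,r_i\sqrt n .
\]
By Eq.~(\ref{N1}) this has probability at most $i^{1-2(1+\epsilon/2)^2+o(1)}$, which is again summable. This proves Eq.~(\ref{loc}).

I solve Eq.~(\ref{reclap}) by taking logarithms, the device that linearizes hierarchical coalescence equations.\cite{se,fmrt} The theorems of Ref.~\onlinecite{fmrt} assume exact renewal and sharp thresholds, so I give the argument in the form needed here. Define the measures $\nu_j(dy)=\sum_{l\ge j}\Prob(R_l\in dy,\,A_l)$. For $i>j$,
\begin{equation}
\ln\frac{d_i(p)}{d_j(p)}=\int e^{-py}(\nu_j-\nu_i)(dy)+O(j^{-1/2}). \label{sum}
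\end{equation}
By Eq.~(\ref{N2}), $R_i\to\infty$ in probability, so $d_i(p)\to1/p$ for $p>0$. Therefore
\begin{equation}
-\ln[p\,d_j(p)]=\int e^{-py}\nu_j(dy)+O(j^{-1/2}),\qquad0<p\le1. \label{suminf}
\end{equation}

Fix a large $j_0$, put $\nu=\nu_{j_0}$, and let $\nu^\lambda$ be the image of $\nu$ under $y\to y/\lambda$. Subtract Eq.~(\ref{suminf}) at $(p+1)/\lambda$ from the same equation at $p/\lambda$, and let $\lambda\to\infty$. Both values of $d_j$ tend to the finite number $\E R_j$, and the finite measure $\nu-\nu_j$ contributes nothing in the limit. Letting $j\to\infty$ afterwards removes the error term, and leaves
\begin{equation}
\int e^{-py}(1-e^{-y})\,\nu^\lambda(dy)\to\ln\frac{p+1}{p}=\int_0^\infty e^{-py}(1-e^{-y})\frac{dy}y .
\end{equation}
By the continuity theorem for Laplace transforms,\cite{feller} the measures $e^{-py}(1-e^{-y})\nu^\lambda(dy)$ converge weakly to $e^{-py}(1-e^{-y})dy/y$ for each $p>0$. It follows that, for $x>0$,
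\begin{equation}
\int_{y>x}e^{-py}\nu^\lambda(dy)\to E_1(px),\qquad
\int_{y\le x}(1-e^{-py})\,\nu^\lambda(dy)\to\int_0^x(1-e^{-py})\frac{dy}y. \label{tauber}
\end{equation}

Now take $\lambda=r_i$. By Eq.~(\ref{loc}), the mass of $\nu_i$ below $(1-\epsilon)r_i$ tends to zero. By Eq.~(\ref{loc}) and dominated convergence, so does the mass of $\nu-\nu_i$ above $(1+\epsilon)r_i$. In the limit, then, $\nu_i$ is the part of $\nu$ above $r_i$. Equations (\ref{suminf}) and (\ref{tauber}) give
\begin{equation}
1-\E\,e^{-pR_i/r_i}=\frac p{r_i}\,d_i(p/r_i)\to e^{-E_1(p)}. \label{law}
\end{equation}

To obtain the mean, subtract Eq.~(\ref{sum}) at $p/r_i$ from the same equation at $0$. Let $i\to\infty$ and then $j\to\infty$. The result is
\begin{equation}
\ln\frac{\E R_i}{d_i(p/r_i)}\to\int_0^1(1-e^{-py})\frac{dy}y=E_1(p)+\ln p+\gamma .
\end{equation}
Combined with Eq.~(\ref{law}), this gives $\E R_i/r_i\to e^\gamma$. Since $Y(s)$ is monotone and $r_{i+1}/r_i\to1$, statement (i) follows for all $s$. The limit in Eq.~(\ref{res1}) is the scaling function of the paste-all and East models.\cite{dgy,se,fmrt} Here the load plays the role of the domain length.

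\subsection{The size distribution}

The growth factor in Eq.~(\ref{recadd}) is the same for all additive functions, up to summable errors. Hence, if $f$ is additive from a large level $j$ on, the limit
\begin{equation}
\widehat f=\lim_{i\to\infty}\frac{f_i}{\E Y_i}=\frac{f_j}{\E Y_j}\,\big[1+O(j^{-1/2})\big] \label{hat}
\end{equation}
exists, and is positive and finite. Define $\overline\delta=1/\widehat U_0$ and $\Pi(s)=\widehat U_s/\widehat U_0$.

Choose $j$ such that $s_{j-1}<s\le s_j$, so that $j\simeq\sqrt{\ln s}$. Then $U_s=1$ on every block of level $j-1$. By Eq.~(\ref{renew}), $\E U_s(\B_j)=1+O(a_j)$ and $\E Y_j=\E Y(s)[1+O(a_j)]$. Equation (\ref{hat}) becomes
\[
\frac{\Pi(s)}{\overline\delta}=\widehat U_s=\frac{1+O(j^{-1/2})}{\E Y(s)},
\]
and with Eq.~(\ref{res1}) this is statement (iii).

It remains to prove (ii), namely that these ratios of averages are the frequencies seen along a single run. The variables $Y_i/r_i$ are uniformly integrable, because they converge in law and their means converge to the mean of the limit. To extend this to $K_i/r_i$, write $K\le Y/\epsilon+Q$, where $Q$ counts the loads smaller than $\epsilon$. Equation (\ref{hat}) applies to $f=Y+Q$ uniformly in $\epsilon$, and at fixed $j$ the mean of $Q(\B_j)$ vanishes as $\epsilon\to0$. Thus $\lim_i\E Q(\B_i)/\E Y_i$ also vanishes as $\epsilon\to0$. So $K_i/r_i$ is uniformly integrable, and so is $U_s(\B_i)/r_i$, since $U_s\le K$.

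Fix an integer $M$ and consider the first $2M$ successive blocks of level $i$. By Eqs.~(\ref{relax}) and (\ref{crude}), with probability tending to one as $i\to\infty$ each of them starts in $\F_i$. By (C), each then coincides with its initial block of level $i-1$ with probability tending to one. By (B), their joint law approaches, in total variation, that of $2M$ independent copies of $\B_i$.

Given $J$, choose $i$ such that $M\,\E K_i/J\to1$ as $J\to\infty$. This is possible because $\E K_i$ diverges and $\E K_{i+1}/\E K_i\to1$. By uniform integrability, the weak law of large numbers for the independent copies holds uniformly in $i$. Let $J\to\infty$ and then $M\to\infty$. For any $\epsilon>0$, with probability tending to one, the first $J$ avalanches contain the first $(1-\epsilon)M$ blocks and are contained in the first $(1+\epsilon)M$. The same law of large numbers applied to $U_s$ and $Y$ then proves (ii).

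\section{Relation to numerical simulations}

I have made no simulations, and the comparisons in this Section are indicative only.

In a finite system with $k>0$, dissipation cuts off the distribution at a size $S_{max}$ that diverges with $N$.\cite{jagla} A simple way to represent a cutoff is to reset the density to $h$ after every avalanche larger than some $s_*$. The blocks are then independent, and the steady state fraction of avalanches larger than $s$ is $\E U_s/\E K$, evaluated on a block closed at $s_*$. By Eqs.~(\ref{renew}) and (\ref{hat}), this tends to the same $\Pi(s)$ as $s_*\to\infty$. In these terms, the calculation of Ref.~\onlinecite{jagla} resets the density after every avalanche.

I expect the largest avalanches of the finite system to act as such a reset, so that Eq.~(\ref{res2}) holds for $1\ll s\ll S_{max}$. I have not proved this convergence. In the original units, the prediction is that the number of avalanches larger than $s$ per unit of applied stress is
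\begin{equation}
\frac{\sqrt N}{\eta_0}\,\frac{2e^{-\gamma}}{\sqrt{\pi\ln\ln s}},
\end{equation}
with no adjustable parameter. The approach to this amplitude is very slow, since $r(10^6)$ is only about $2.3$.

The result is compatible with the apparent exponents that have been measured. I have proved only the cumulative law, but differentiating it formally gives
\begin{equation}
{\cal N}(S)\propto\frac1{S\,\ln S\,(\ln\ln S)^{3/2}},\qquad
\tau_{\rm eff}=1+\frac1{\ln S}\Big(1+\frac3{2\ln\ln S}\Big).
\end{equation}
This is $1.18$ at $S=10^4$ and $1.11$ at $S=10^6$, to be compared with the value near $1.1$ in the simulations of Ref.~\onlinecite{jagla}.

Those simulations also sorted avalanches by their triggering load, and found exponents systematically below the prediction for an isolated avalanche. Memory acts in this direction, because earlier loads keep the density above $h$ and so help the current avalanche to survive.

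\section{Conclusions}

I have obtained the asymptotic avalanche statistics of the critical HL model under uniform loading, without assuming that avalanches are independent. The size distribution exists as an average along a single run. Its exponent is exactly $\tau=1$, and its cumulative form decays as $(\ln\ln s)^{-1/2}$, with the amplitude given in Eq.~(\ref{res2}). This is parametrically larger than the tail (\ref{first}) of an isolated avalanche. Large avalanches are therefore produced by many ordinary loads acting together, and almost never by one exceptional load. The total load involved follows the scaling law of one-dimensional hierarchical coalescence.

Two questions are left open. One is the shape of the cutoff at finite $N$ once memory is included. The other is the effect of memory in models with power law distributed kicks,\cite{linwyart} which are closer to the elastic interaction of real solids.

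\appendix

\section{Estimates used in Section III}

\subsection{Fluctuations of the walk}

The process $X_n-1$ is a sum of $n+1$ independent centered unit exponentials. Each has moment generating function at most $\exp(\lambda^2/2+\lambda^3)$ for $0\le\lambda\le1/2$. For $m\ge r^6$, Doob's inequality with $\lambda=r/\sqrt m$ gives
\[
\Prob\Big(\max_{n\le m(1+r^{-2})}X_n>r\sqrt m\Big)\le Ce^{-r^2/2}.
\]
Covering $[t,t']$ by intervals $[m,m(1+r^{-2})]$ proves Eq.~(\ref{N1}).

For Eq.~(\ref{N2}), put $\ell=\ln t$ and $r=(1-\epsilon)r(t)$. If $cL_t\le r$, Eqs.~(\ref{dyn}) and (\ref{up}) imply $X_n\le(r+1)\sqrt n$ for all $\sqrt t\le n\le t$. Consider the times $n_m=\lceil\ell\rceil^m$ in this range. There are at least $\ell/(3\ln\ell)$ of them.

The bound $\Prob(X_n\le-x)\le e^{-x^2/[2(n+1)]}$ shows that $X_{n_{m-1}}\ge-\sqrt{n_m}$ for all these $m$, except with probability at most $\ell e^{-\ell/3}$. In that case, none of the independent increments $X_{n_m}-X_{n_{m-1}}$ can exceed $(r+2)\sqrt{n_m}$. By the Berry-Esseen theorem, each does so with probability $\ell^{-(1-\epsilon)^2+o(1)}$. The probability in Eq.~(\ref{N2}) is thus at most
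\[
\ell e^{-\ell/3}+\exp\big(-\ell^{\,2\epsilon-\epsilon^2-o(1)}\big),
\]
which is smaller than $\exp(-\ell^\epsilon)$ for large $t$.

\subsection{Loss of memory}

Consider the frame in which loading moves the threshold and not the sites. Moving the threshold only removes sites, so in this frame the density never exceeds $e^\omega h$. In the original frame, the density just after the last load is therefore at most
\[
e^\omega h(z+L)\le e^\omega[h(z)+2L+C].
\]
The next $S$ steps leave $h$ unchanged. By the symmetry of the kicks, they turn the constant 1 into $\Prob(T_z>S)$.

The invariance of $h$ also gives
\[
h(z)=\E[h(z+W_S);T_z>S]\ge2\,\E[W_S^+;T_z>S]\ge\sqrt{2S/\pi}\;\Prob(T_z>S).
\]
The last step is Harris' inequality:\cite{harris} increasing functions of independent variables, here the kicks, are positively correlated. Together these bounds prove Eq.~(\ref{relax}).

For Eq.~(\ref{tv}), evolve $\rho$ and $h$ with the same loads. The evolution is linear and positive, so the ratio of the two densities stays in $[1,e^\omega]$. Measure the instabilities on the scale $\Lambda$ computed from $h$. For the start $h$ they occur at unit rate. For the start $\rho$ they occur at a predictable rate $\lambda\in[1,e^\omega]$. In both cases the history up to time $n$ is the same function of the first $n+1$ points.

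The relative entropy of the two laws of these points is $\E_\rho\int(\lambda\ln\lambda-\lambda+1)\,d\Lambda$, integrated up to the last of them. The integrand is at most $(e^\omega-1)^2/2\le2\omega^2$, and the mean length of the interval is at most $n+1$. Pinsker's inequality bounds $d_{\rm TV}^2$ by half the relative entropy, which gives Eq.~(\ref{tv}).

\subsection{Moments of a block}

Since $\rho_n\ge h$, the wall $G_n$ is nondecreasing. An avalanche that starts at time $T$ is therefore larger than $s$ if $X_{T+v}\le X_T$ for all $v\le s$. This event is independent of the past, and for a centered walk of finite variance its probability is at least $1/(C\sqrt s)$.\cite{feller} Hence
\begin{equation}
\Prob_\rho\big(K(s)>m\big)\le e^{-m/(C\sqrt s)}. \label{geom}
\end{equation}

Next I bound the load. Put $\Gamma_0=0$, $X_{-1}=1$ and
\[
\Xi=1+\max_{-1\le m<n\le t}\frac{|X_n-X_m|}{\sqrt{n-m}}.
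\]
Bernstein's inequality and a union bound give $\Prob(\Xi>x)\le Ct^2e^{-x/C}$, so every $L^q$ norm of $\Xi$ is $O(\ln t)$. A single load $\delta$ at a time $v\le t$ satisfies $\delta^2\le H(\delta)\le\Gamma_{v+1}-\Gamma_v\le\Xi$.

Let $n$ be the last loading time up to $t$. For any $n'<n$, Eq.~(\ref{dyn}) gives
\[
G_n-G_{n'}\le X_n-X_{n'}\le\Xi\sqrt{n-n'}.
\]
Equation (\ref{low}) holds for any load history, so it applies to the evolution restarted at $n'$ from $\rho_{n'}\ge h$. Taking $m=\lfloor(n-n')/2\rfloor$, we find $L_{n'+m}-L_{n'}\le C\Xi$ whenever $n-n'\ge100$. Starting from $n'=0$, $O(\ln t)$ such intervals reach to within 100 steps of $n$. The remaining loads are bounded one by one. Thus $L_t\le C\,\Xi\ln t$, and every $L^q$ norm of $L_t$ is $O(\ln^2t)$.

On the event $(m-1)s<K(s)\le ms$ we have $Y(s)\le L_{ms^2}$. Summing over $m$ with Eq.~(\ref{geom}) and H\"older's inequality shows that every $L^q$ norm of $Y(s)$ is $O(\ln^2s)$.

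Finally, each load raises $\Lambda$ by an independent unit exponential, the distance to the next point of $\Gamma$. In the frame of the moving threshold the density is at most $e^\omega h$. So the first $K$ of these exponentials add up to at most $e^\omega H(Y)\le C(1+Y)^2$. It follows that
\[
\Prob_\rho(K\ge m)\le e^{-m/C}+\Prob_\rho\big(C(1+Y)^2\ge m/2\big).
\]
Every $L^q$ norm of $K(s)$ is therefore $O(\ln^4s)$, which completes the proof of Eq.~(\ref{crude}).

\end{document}
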